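# On the Smallest Eigenvalue of General Correlated Matrices with Singular Covariances and Arbitrary Mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the smallest singular value of $A+X$, where $A$ is an arbitrary deterministic matrix and $X$ has independent columns with different covariances. The covariances may be singular and need not commute. For every family of covariances and every aspect ratio, we determine the worst case over $A$ through a deterministic scaling problem, up to polynomial factors in the noise level and in the result. For small noise $\sigma$ the worst case behaves as $\sigma^\ell$, where $\ell$ is an explicit combinatorial invariant of the ranges of the covariances. We then prove a polynomial bound, with an exponent of optimal order, for square matrices whose covariances have a spectral gap and effective rank at least $\log^2 n$. The same method treats wide matrices without a gap.

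## I. Introduction

Let $M$ be an $N\times n$ random matrix with independent columns and $N\le n$. The smallest eigenvalue of $MM^*$, denoted $s_{\min}(M)^2$, controls every procedure that inverts this Gram matrix. For i.i.d. entries its limit was found by Bai and Yin [2]. Kammoun and Alouini [1] considered Gaussian columns with different covariances, a model analysed in [3]. They showed that $s_{\min}$ stays away from zero when $\limsup N/n<1$ and all covariances are uniformly well conditioned. Their theorem on the absence of eigenvalues outside the deterministic support was extended to non-centered columns in [4]. Very general Gaussian matrices are treated in [5]. These results locate the spectrum up to an additive error, so they give no lower bound once the deterministic spectrum comes close to zero. This happens for square matrices. It can also happen for wide ones when the covariances are singular and a mean is present.

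In that regime, the basic result is due to Sankar, Spielman and Teng [6]: i.i.d. Gaussian noise makes *every* matrix polynomially invertible. Two-sided estimates for a given shift of i.i.d. Gaussian noise appear in [7]. Rudelson and Zeitouni [8] and Cook [9] obtained polynomial bounds for independent entries with a broadly connected variance profile. This condition requires a number of random entries proportional to $n$ in each column. For general profiles with $r$ entries per row and column, Tikhomirov [10] proved the bound $\exp(-n^{1+o(1)}/r)$ for nonzero scalar shifts. He describes invertibility for general profiles as an open problem, and conjectures much better bounds for doubly stochastic ones. Recent work treats band matrices [11], the circular law for doubly stochastic profiles [12], and perturbations that are randomly sparsified [13] or specially designed [14]. To our knowledge, no published result says which *prescribed* covariance structures regularize every matrix, or by how much. Two applications lead to this question.

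*a) Zero-forcing precoding.* The channel of user $j$ is $a_j+\Theta_jx_j$, where $a_j$ is a line-of-sight component. With few scatterers, the covariance $\Theta_j\Theta_j^*$ has low rank [15], and different users have unrelated eigenvectors. Zero forcing inverts the Gram matrix of the channels. One would like a guarantee that holds for every line-of-sight geometry, including at full load $N=n$.

*b) Structured smoothed analysis.* An algorithm receives $A+\sigma X$, where $A$ is adversarial and the noise is confined to a fixed sparsity pattern or to fixed subspaces. One asks how the condition number depends on $\sigma$ and on that structure.

In this paper we answer the worst-case question for all covariances, at polynomial precision (Theorem 1 and Corollary 2). At that precision, the only obstruction to invertibility is a change of coordinates in which the noise is small and the mean is a Jordan block. For expanding covariances we also remove the polynomial loss in the noise level (Theorem 3). This carries the polynomial bounds of [8], [9], for continuous laws, from dense profiles down to effective rank $\log^2 n$ and to non-commuting covariances.

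Several ingredients have precedents. Conditioning on all columns but one is used as in [6]. The reduction to spread vectors follows [16], and growing the support of a vector by expansion follows [8], [9]. Our counting lemmas adapt the fingerprint method of Kleitman and Winston [17], with a resolvent potential in the spirit of [18].

## II. Problem statement and review of some results

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, let $\beta=\dim_{\mathbb R}\mathbb K$, and put $p=n-N\geq 0$. All matrices have entries in $\mathbb K$. We consider
$$M=A+X,\qquad X=[\Theta_1x_1,\dots,\Theta_nx_n],$$
where $A$ is a deterministic $N\times n$ matrix and the $\Theta_j$ are deterministic $N\times\overline N$ matrices. Write
$$\Omega_j=\Theta_j\Theta_j^*,\qquad \Omega_S=\sum_{j\in S}\Omega_j,$$
and normalize so that $\|\Omega_j\|\le1$. Eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are in decreasing order, and $\|\cdot\|_F$ is the Frobenius norm. The letters $C,c$ denote absolute constants, and $C_h$ depends only on $h$. They may change from line to line.

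**Assumption A-1.** *The vectors $x_1,\dots,x_n$ are independent. For some $\rho\ge1$, the orthogonal projection of $x=(x_1,\dots,x_n)$ on any real subspace of dimension $d$ has a density bounded by $\rho^d$.*

If the real coordinates of $x$ are independent with densities at most $\rho_0$, then A-1 holds with $\rho=\max(1,\sqrt2\rho_0)$ [19]. It also holds with an absolute $\rho$ for independent isotropic log-concave $x_j$, because an isotropic log-concave density on $\mathbb R^d$ is at most $C^d$ [20]. No moments are required. In the lower bounds, any further noise independent of $X$ can be absorbed in $A$.

**Assumption A-2.** *$\mathbb E\,x_jx_j^*\preceq I$ for all $j$.*

**Assumption A-3.** *The covariances are balanced, with effective rank $r$:*
$$\operatorname{tr}\Omega_j=N/n,\qquad \sum_j\Omega_j=I_N,\qquad \|\Omega_j\|\le 1/r .$$
*Moreover, for some $h\in(0,1]$, one of the following holds:*

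*(a) $N\le(1-h)n$;*

*(b) $N=n$ and $\operatorname{tr}(\Omega_S\Omega_{S^c})\ge h\min(|S|,|S^c|)$ for all $S\subset[n]$.*

A-3 forces $r\le n$. Condition (b) says that the doubly stochastic matrix $(\operatorname{tr}\Omega_i\Omega_j)$ has conductance at least $h$. It is a form of the spectral condition used in operator scaling [21]. For independent entries, it holds when the variance profile is doubly stochastic with second singular value bounded away from $1$.

We will use the matrix Bernstein inequality [22]. For independent centered Hermitian $N\times N$ matrices with $\|Y_j\|\le L$ and $\|\sum\mathbb EY_j^2\|\le L$, and for $0<\delta\le1$,
$$\mathbb P\Big(\big\|\sum Y_j\big\|\ge\delta\Big)\le 2Ne^{-3\delta^2/(8L)}.\tag{1}$$

We now define the scaling problem. For $z\in(0,\infty)^n$, let $z_{(1)}\ge\dots\ge z_{(n)}$ be its ordered entries and put $\Lambda(z)=\sum_jz_j\Omega_j$. Call $z$ *$K$-admissible* if
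$$\lambda_m(\Lambda(z))\le K^2z_{(m+p+1)}\qquad(1\le m<N).$$
Set
$$\eta(K)=\inf\Big\{\big(\lambda_N(\Lambda(z))/z_{(p+1)}\big)^{1/2}:\ z\text{ is $K$-admissible}\Big\},$$
with $\inf\emptyset=\infty$. The function $\eta$ is nonincreasing and depends only on the covariances.

## III. Main results

The first theorem makes no structural assumption on the covariances.

**Theorem 1.** *Let $K\ge1$, $0<\varepsilon<1/2$ and $Q=(2\rho n/\varepsilon)^{C}$.*

1. *Under A-1, for every $A$,*
$$\mathbb P\big(s_{\min}(M)<\eta(QK)/Q,\ \|M\|\le K\big)\le\varepsilon .$$
2. *Under A-2, for every $b>\eta(K/Q)$ there is a matrix $A$ with $\|A\|\le K$ such that*
$$\mathbb P\big(s_{\min}(M)\le Qb\big)\ge1-\varepsilon .$$

The proof is in Appendix B. The theorem yields an exact exponent. Let $d(S)=\operatorname{rank}\Omega_S$, and let $\ell$ be the largest length of a chain $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_\ell\subseteq[n]$ with
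$$|S_{i+1}|>d(S_i)+p\qquad(0\le i<\ell).\tag{2}$$
If such chains can be arbitrarily long, then $|S|>d(S)+p$ for some $S$, and $X$ never has full row rank.

**Corollary 2.** *Assume A-1, A-2 and $\ell<\infty$. Let $\mu\in(0,1]$ be a lower bound for the nonzero eigenvalues of all the $\Omega_S$. Let $0<\sigma\le1$, $0<\varepsilon<1/2$ and $D=(2\rho n/(\varepsilon\mu))^{C}$. Then:*

1. *for every $A$ with $\|A\|\le1$, we have $s_{\min}(A+\sigma X)\ge(\sigma/D)^\ell$ with probability at least $1-\varepsilon$;*
2. *for some $A$ with $\|A\|\le1$, we have $s_{\min}(A+\sigma X)\le(D\sigma)^\ell$ with probability at least $1-\varepsilon$.*

Full-rank covariances give $\ell=1$, as in [6]. For a square pattern of independent unit-variance entries, $\mu=1$ and $d(S)$ is the number of rows that meet the columns in $S$. Diagonal noise has $\ell=n$. A periodic band with $2W+1$ diagonals has $\ell=\lceil n/(2W+1)\rceil$. A pattern with at most $k$ entries per column has $\ell\ge\log n/\log(k+1)$. A sequence of patterns makes all matrices polynomially invertible, at every inverse-polynomial noise level, if and only if $\ell$ stays bounded.

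Under A-3(b), for every $r$, Theorem 1 gives
$$s_{\min}(M)\ge\Big(\frac{\varepsilon h}{2\rho nK}\Big)^{C\log(2n)/h}\tag{3}$$
on the event $\|M\|\le K$, outside a set of probability $\varepsilon$ (see Appendix B). This bound loses a power of $n$ at each of about $\log n$ steps. The next theorem loses only a constant at each step.

**Theorem 3.** *Assume A-1, A-3 and $r\ge\log^2n$. Let $K\ge1$ and*
$$\theta=\Big(\frac r{2n}\Big)^{C_h\log(2\rho K)}.$$
*Then, for every $A$ and every $\varepsilon>0$,*
$$\text{in case (a):}\qquad \mathbb P\big(s_{\min}(M)\le\theta,\ \|M\|\le K\big)\le Ce^{-r},$$
$$\text{in case (b):}\qquad \mathbb P\big(s_{\min}(M)\le\varepsilon\theta/n,\ \|M\|\le K\big)\le C\rho\varepsilon+Ce^{-r}.$$

*Proof.* We may assume that $r$, and hence $n$, exceeds an absolute constant, since otherwise the bounds are trivial. The main work is the following proposition, proved in Section IV.

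**Proposition 4.** *With probability at least $1-Ce^{-r}$, the following holds whenever $\|M\|\le K$. In case (a), no unit vector $u$ satisfies $\|M^*u\|\le\theta$. In case (b):*

1. *every unit $u$ with $\|M^*u\|\le\theta$ has $\|\Theta_j^*u\|\ge\theta/\sqrt n$ for at least $0.8n$ indices $j$;*
2. *every unit $v$ with $\|Mv\|\le\theta$ has $|v_j|\ge\theta/\sqrt n$ for at least $0.8n$ indices $j$.*

This settles case (a). In case (b) we may assume that $M$ is almost surely invertible (Appendix A). Put $G=M^{-1}$. The next lemma, proved in Appendix A, needs only A-1. It says that no column is strongly coupled to both sides of $G$.

**Lemma 5.** *For every deterministic matrix $P$ with $n$ columns, every $j$ and every $t>0$,*
$$\mathbb P\big(\|e_j^*G\|\,\|PG\Theta_j\|_F>2t\|PG\|_F\big)\le C\rho/t .$$

Work on the event of Proposition 4 with $\|M\|\le K$, and suppose that $\|G\|_F>14tn/\theta^2$ for some $t\ge1$. Write the singular value decomposition as $G=\sum_l s_l^{-1}v_lu_l^*$. Then
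$$\|e_j^*G\|^2=\sum_ls_l^{-2}|e_j^*v_l|^2,\qquad \|G\Theta_j\|_F^2=\sum_ls_l^{-2}\|\Theta_j^*u_l\|^2 .$$
The indices with $s_l\le\theta$ carry at least $3/4$ of $\|G\|_F^2$. Give them probability weights proportional to $s_l^{-2}$. Let $\pi_j$ be the weight of those $l$ with $|e_j^*v_l|<\theta/\sqrt n$. Let $\pi_j'$ be the weight of those with $\|\Theta_j^*u_l\|<\theta/\sqrt n$.

By Proposition 4, the average of $\pi_j+\pi'_j$ over $j$ is at most $0.4$. Hence $\pi_j+\pi_j'\le0.8$ for at least $n/2$ indices. For each of them,
$$\|e_j^*G\|\,\|G\Theta_j\|_F\ge0.15\,\frac{\theta^2}{n}\|G\|_F^2>2t\|G\|_F .$$
By Lemma 5 with $P=I$ and Markov's inequality, this occurs for $n/2$ indices with probability at most $C\rho/t$. Since $s_{\min}(M)\ge1/\|G\|_F$, case (b) follows after doubling $C_h$ and taking $t$ of order $1/\varepsilon$. $\square$

When $r$ is proportional to $n$ and $h,\rho,K$ are fixed, $\theta$ is a constant. Case (b) then has the optimal order $1/n$, and case (a) with the Borel–Cantelli lemma gives the following.

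**Corollary 6.** *Let $n\to\infty$ with $\limsup N/n<1$. Assume A-1 with fixed $\rho$, and that the covariances are balanced with $\|\Omega_j\|=O(1/n)$. If $\|M\|$ is almost surely bounded, then $\liminf s_{\min}(M)>0$ almost surely.*

This allows singular covariances, non-Gaussian columns and any bounded mean. It contains the bound on the smallest eigenvalue in [1]. Indeed, a Gaussian column with covariance at least $w_{\min}I/n$ is an isotropic Gaussian column plus an independent remainder, and the remainder can be put in $A$.

For smaller $r$, the form of $\theta$ in case (b) cannot be improved. The proof is in Appendix D.

**Proposition 7.** *Let $r\ge\log^2 n$ be a multiple of $16$ that divides $16n$, and let $n/r\ge C$ and $K\ge C$. There is a real Gaussian matrix $X$ satisfying A-3(b) with $h=3/8$, and a matrix $A$ with $\|A\|\le K$, such that $s_{\min}(A+X)\le(r/n)^{c\log K}$ with probability at least $1-1/n$.*

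These results have limits. They concern the worst mean, and a particular $A$ may do much better. They require densities. For $r<\log^2n$ we prove only the quasi-polynomial bound (3), and we do not know whether a polynomial bound holds there for all means.

## IV. Approximate null vectors

This section proves Proposition 4. We show that the effective size of an approximate null vector doubles each time the resolution is refined by a constant factor. A direct union bound over supports of size $k$ would cost $\log\binom nk$, and would only give a bound like (3). Two counting lemmas reduce this cost to $O(k)$.

Put $\gamma=h/9$. Let $k_{\max}=n$ in case (a) and $k_{\max}=\lfloor0.9n\rfloor$ in case (b). In case (b),
$$\operatorname{tr}\Omega_S(I-\Omega_S)\ge\gamma|S|\qquad(|S|\le k_{\max}).\tag{4}$$
We will use the following small-ball bound, proved in Appendix A. For a deterministic linear map $\Phi$, a deterministic vector $a$, an integer $k\ge1$ and $s\ge1$,
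$$\mathbb P\big(\|a+\Phi x\|\le s\sqrt k\big)\le(C\rho s)^{\beta k}\prod_{i\le k}\big(1+\lambda_i(\Phi\Phi^*)\big)^{-\beta/2}.\tag{5}$$

### A. Control of left vectors

For $u\in\mathbb K^N$ put
$$y_j(u)=\|\Theta_j^*u\|,\qquad \nu_u(\tau)=\sum_j\min\big(1,y_j(u)^2/\tau^2\big).$$
Thus $\nu_u(\tau)$ is a soft count of the columns that see $u$ at resolution $\tau$. The first counting lemma is proved in Appendix C.

**Lemma 8.** *For $m\le k_{\max}$, the subsets of $[n]$ of size $m$ can be divided into at most $e^{C_hm}$ classes with the following property. Each class has a subspace $F$ with $\dim F\le(1-\gamma/4)m$ such that, for all $S,S'$ in the class and all $f\in\mathbb K^N$,*
$$\|f\|\le C_h\Big(\|P_Ff\|+\big(f^*(I-\Omega_{S\cup S'})f\big)^{1/2}\Big).$$
*Here $P_F$ is the orthogonal projection on $F$.*

**Lemma 9.** *There is $\Gamma$, with $2\le\Gamma\le(2\rho K)^{C_h}$, such that the following holds for each integer $1\le k\le k_{\max}$ with probability at least $1-e^{-2k}$. If $\|M\|\le K$, then every $u$ with $\nu_u(1)\le k$ and $\|M^*u\|\le K\sqrt k$ satisfies $\nu_u(\Gamma)\le k/2$.*

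*Proof.* Let $B\ge2$ be a constant to be chosen. The constants $C_h$ below do not depend on $B$ until it is fixed. For $u$ with $\nu_u(1)\le k$, put
$$S_i(u)=\{j:y_j(u)>B^i\},\qquad m_i=|S_i(u)|\qquad(i\ge0).$$
Then $m_i\le k$ and
$$\sum_{j\notin S_i(u)}y_j(u)^2\le kB^{2i}.\tag{6}$$
The *type* of $u$ is the sequence of the sizes $m_i$ together with the classes of the sets $S_i(u)$. Its *height* is $H=\sum_{i\ge1}m_i$. The $m_i$ are nonincreasing, so there are at most $(k+1)2^He^{C_h(k+H)}$ types of height $H$.

Fix a type, with subspaces $F_i$. If $u$ and $u'$ have this type, then Lemma 8, (6) and $\sum_j\Omega_j=I$ give
$$\|u-u'\|\le C_h\big(\|P_{F_i}(u-u')\|+2\sqrt kB^i\big).\tag{7}$$
Put $R_i=3C_h\sqrt kB^i$, with the constant of (7). For large $i$ we have $F_i=\{0\}$, so the set of vectors of this type has diameter at most $R_i$.

Now consider a subset of diameter at most $R_{i+1}$. By the volume bound in $F_i$, it splits into at most $(C_hB)^{\beta\dim F_i}$ pieces whose projections on $F_i$ have diameter at most $\sqrt kB^i$. By (7), each piece has diameter at most $R_i$. Descending to $i=0$, we split the type into at most
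$$(C_hB)^{\beta(k+(1-\gamma/4)H)}$$
pieces of diameter at most $R_0$. Choose a deterministic representative in each piece.

If $\|M\|\le K$ and $\|M^*u\|\le K\sqrt k$, then the representative $u'$ of $u$ satisfies $\|M^*u'\|\le C_hK\sqrt k$. The entries of $u'^*X$ are $(\Theta_j^*u')^*x_j$. So (5) applies with $\Phi\Phi^*=\operatorname{diag}(y_j(u')^2)$, and bounds the probability of this event by
$$(C_h\rho K)^{\beta k}\prod_{j\in S_0(u')}y_j(u')^{-\beta}\le(C_h\rho K)^{\beta k}B^{-\beta H}.$$
Summing over all pieces of all types of height $H$ gives at most
$$(C_h\rho KB)^{\beta k}\big(C_hB^{-\gamma/4}\big)^{\beta H}.$$
Choose $B$, depending only on $h$, so that the last factor is at most $e^{-H}$. With $T=C_h\log(2\rho K)$, the sum over $H>Tk$ is at most $e^{-2k}$.

Outside this event, every $u$ in the statement has $H\le Tk$. For $i=\lceil4T\rceil$ this forces $m_i\le k/4$. By (6), $\nu_u(2B^i)\le k/4+k/4$. Take $\Gamma=2B^i$. $\square$

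*Proof of Proposition 4 for left vectors.* Assume that $\|M\|\le K$ and that the conclusion of Lemma 9 holds for all $r\le k\le k_{\max}$. The latter has probability at least $1-Ce^{-r}$. Let $u$ be a unit vector with $\|M^*u\|\le\theta$, and put $\tau_0=4\theta/\sqrt n$.

Suppose that $\nu_u(\tau_0)\le k_0:=k_{\max}$. Define $\tau_i=\Gamma^i\tau_0$ and $k_{i+1}=\lceil k_i/2\rceil$. Then $\tau_i^2k_i\ge\theta^2$ for all $i$. As long as $k_i\ge r$, Lemma 9 applied to $u/\tau_i$ shows that $\nu_u(\tau_i)\le k_i$ implies $\nu_u(\tau_{i+1})\le k_{i+1}$. Hence $\nu_u(\tau_i)<r$ for some $i\le2\log_2(2n/r)$.

On the other hand, $y_j(u)^2\le1/r$ and $\sum_jy_j(u)^2=1$, so $\nu_u(\tau)\ge\min(r,\tau^{-2})$. Therefore $1\le n\tau_i^2=16\Gamma^{2i}\theta^2$. This is false when the constant in $\theta$ is large enough.

Thus $\nu_u(\tau_0)>k_{\max}$. In case (a) this is impossible, since $\nu_u\le n$. In case (b), the number of $j$ with $y_j(u)\ge\theta/\sqrt n$ is at least $k_{\max}-n/16\ge0.8n$. $\square$

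### B. Control of right vectors

We are now in case (b). For $v\in\mathbb K^n$ put
$$\Lambda_v=\sum_j|v_j|^2\Omega_j,\qquad t_k(v)=\sum_{i>k}\lambda_i(\Lambda_v).$$
The quantity $t_k(v)$ is nondecreasing in each $|v_j|$. Its square root is the Frobenius distance from $[v_1\Theta_1,\dots,v_n\Theta_n]$ to the matrices of rank at most $k$. Since $\operatorname{tr}\Omega_j=1$, the function $\sqrt{t_k}$ is $1$-Lipschitz.

For $k\le0.4n$, let $\mathcal S_k$ be the family of sets
$$S(P)=\{j:\operatorname{tr}\Omega_jP\ge1/2\},$$
where $P$ runs over the orthogonal projections of rank $k$. Each has at most $2k$ elements. Let $\mathcal S_n$ be the family of all sets of size at most $0.8n$. The second counting lemma is proved in Appendix C.

**Lemma 10.** *For these values of $k$, $|\mathcal S_k|\le e^{Ck}$.*

Let $\mathcal W_k$ be the set of vectors $w$, with entries in $\mathbb Z$ or $\mathbb Z[\mathrm i]$ according to $\mathbb K$, that are supported in a member of $\mathcal S_k$ and satisfy $t_k(w)\le k$. Put $\Delta(w)=\log\det(I+\Lambda_w)$.

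**Lemma 11.** *Let $T=C_h\log(2\rho K)$. With probability at least $1-e^{-2k}$, every $w\in\mathcal W_k$ with $\|Mw\|\le4K\sqrt k$ satisfies $\Delta(w)\le Tk$.*

*Proof.* Apply (5) with $\Phi\Phi^*=\Lambda_w$. Since $\sum_{i>k}\log(1+\lambda_i(\Lambda_w))\le t_k(w)\le k$,
$$\mathbb P\big(\|Mw\|\le4K\sqrt k\big)\le(C\rho K)^{\beta k}e^{-\beta\Delta(w)/2}.$$
Define $\alpha>0$ by $(1-\alpha)(1+\gamma/2)=1+\gamma/4$. If $\Delta(w)>Tk$, then Lemma 13 in Appendix E gives
$$e^{-\beta\Delta(w)/2}\le e^{-\alpha Tk/2+C_hk}\prod_j(1+|w_j|^2)^{-\beta(1+\gamma/4)/2}.$$
The exponent $\beta(1+\gamma/4)$ exceeds the real dimension $\beta$ of the lattice. So the product, summed over the vectors supported in a fixed set of size at most $2k$, is at most $e^{C_hk}$. By Lemma 10, the total probability is at most $(C_h\rho K)^{2k}e^{-\alpha Tk/2}\le e^{-2k}$. $\square$

*Proof of Proposition 4 for right vectors.* Assume that $\|M\|\le K$ and that the conclusion of Lemma 11 holds for $r/2\le k\le0.4n$ and for $k=n$. The latter has probability at least $1-Ce^{-r}$. Let $v$ be a unit vector with $\|Mv\|\le\theta$. Below, *rounding* means rounding real and imaginary parts toward zero.

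We first show that, for $r/2\le2k\le0.4n$,
$$t_k(v)\le Ce^{2T}\max\big(t_{2k}(v),\theta^2\big).\tag{8}$$
Define $\tau$ by $2k\tau^2=\max(t_{2k}(v),\theta^2)$. Let $P$ project on the top $2k$ eigenvectors of $\Lambda_v$, and let $S=S(P)$. Then
$$\sum_{j\notin S}|v_j|^2\le2\sum_j|v_j|^2\operatorname{tr}\Omega_j(I-P)=2t_{2k}(v)\le4k\tau^2 .$$
Let $w$ be the rounding of $v/\tau$ on $S$, and zero elsewhere. Since $|S|\le4k$, we have $\|v/\tau-w\|^2\le12k$. Consequently $\|Mw\|\le4K\sqrt{2k}$. Also $t_{2k}(w)\le2k$, so $w\in\mathcal W_{2k}$.

Lemma 11 gives $\lambda_k(\Lambda_w)\le e^{2T}$, and hence $t_k(w)\le ke^{2T}+2k$. The Lipschitz property now yields (8).

Let $k_0=\lceil r/4\rceil$. Since $\operatorname{tr}\Lambda_v=1$ and $\|\Lambda_v\|\le1/r$, we have $t_{k_0}(v)\ge1/2$. Let $q\ge0$ be the least integer with $k_*:=2^qk_0>0.2n$. Then $q\le\log_2(2n/r)$, and iterating (8) gives
$$1/2\le(Ce^{2T})^q\max\big(t_{k_*}(v),\theta^2\big).\tag{9}$$

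Suppose that fewer than $0.8n$ entries of $v$ have modulus at least $\tau=\theta/\sqrt n$. The rounding $w$ of $v/\tau$ then belongs to $\mathcal W_n$. It satisfies $\|v/\tau-w\|\le\sqrt{2n}$ and $\|Mw\|\le4K\sqrt n$. Lemma 11 gives $\lambda_{k_*}(\Lambda_w)\le e^{5T}$, so $t_{k_*}(v)\le Ce^{5T}\theta^2$. This contradicts (9) when the constant in $\theta$ is large enough. $\square$

## Appendix A. Preliminaries

*Reduction to invertible matrices.* Let $N=n$. By Fubini's theorem, $A+X$ is almost surely invertible for Lebesgue-almost every $A$. The set $\{M:s_{\min}(M)<a,\ \|M\|<2K\}$ is open. By Fatou's lemma, a bound on its probability for almost every $A$ extends to every $A$. Changing $a$ and $K$ by a factor of $2$ affects only our constants.

*Proof of (5).* Write $\lambda_i=\lambda_i(\Phi\Phi^*)$, padded with zeros, and let $d$ be the number of $i\le k$ with $\lambda_i\ge1$. The case $d=0$ is trivial. Otherwise, project $a+\Phi x$ on the top $d$ eigenvectors of $\Phi\Phi^*$. By A-1, the projection has density at most $\rho^{\beta d}\prod_{i\le d}\lambda_i^{-\beta/2}$.

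A ball of radius $s\sqrt k$ in $\mathbb K^d$ has volume at most $(Cs^2k/d)^{\beta d/2}\le(Cs)^{\beta k}$. It remains to use $1+\lambda_i\le2\max(1,\lambda_i)$. $\square$

*Small balls for one column.* For a deterministic vector $w$ and scalar $a$, A-1 gives
$$\mathbb P\big(|a+w^*x_j|<\varepsilon\|w\|\big)\le C\rho\varepsilon.\tag{10}$$
This implies, for every deterministic matrix $\Phi$ and vector $a$,
$$\mathbb P\big(\|a+\Phi x_j\|<\varepsilon\|\Phi\|_F\big)\le C\rho\varepsilon.\tag{11}$$
To see this, let $y=a+\Phi x_j$ and let $g$ be an independent standard Gaussian vector. By the Paley–Zygmund inequality, $\|\Phi^*g\|^2\ge\|\Phi\|_F^2/2$ with probability at least $1/12$. By Chebyshev's inequality, $|g^*y|>5\|y\|$ with probability at most $1/25$. So on the event in (11), we have $|g^*y|<8\varepsilon\|\Phi^*g\|$ with conditional probability at least $1/12-1/25$. Now apply (10) conditionally on $g$.

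*Proof of Lemma 5.* Let $M_i$ denote the columns of $M$, and condition on all of them except $M_j$. Let $u$ be a unit vector orthogonal to the conditioned columns. Define $G_0$ by $G_0M_i=e_i$ for $i\ne j$ and $G_0u=0$. Then $e_j^*G_0=0$ and
$$G=G_0+\frac{(e_j-G_0M_j)u^*}{u^*M_j}.$$
Put $a=|u^*M_j|$ and $b=\|P(e_j-G_0M_j)\|$. Then $\|e_j^*G\|=1/a$ and $\|PG\|_F\ge\|PGu\|=b/a$.

By (10) and (11), outside an event of probability $C\rho/t$ we have $\|u^*\Theta_j\|\le ta$ and $\|PG_0\Theta_j\|_F\le tb$. In that case $\|PG\Theta_j\|_F\le2tb$, and the claim follows. $\square$

This proof uses only independence of the columns and (10).

## Appendix B. Proof of Theorem 1 and its consequences

*a) Part 1 for square matrices.* We read the scaling off the inverse. Put $z_j=\|e_j^*G\|^2$ and $Z=\operatorname{diag}(z)$. Apply Lemma 5 with $P=e_i^*$ and $t=C\rho n^2/\varepsilon$. With probability at least $1-\varepsilon$,
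$$z_j\|e_i^*G\Theta_j\|^2\le4t^2z_i\qquad\text{for all }i,j .$$
Dividing by $z_i$ and summing gives $\operatorname{tr}\big(Z^{-1/2}G\Lambda(z)G^*Z^{-1/2}\big)\le4n^2t^2$. Hence
$$\Lambda(z)\preceq4n^2t^2\,MZM^*.\tag{12}$$

Suppose that $\|M\|\le K$, and relabel so that $z_1\ge\dots\ge z_n$. Since $e_j^*GM_j=1$, we have $z_j\ge K^{-2}$. Let $g=G^*e_1/\sqrt{z_1}$, a unit vector, and let $\zeta=Z^{-1/2}Gg$. Then
$$|\zeta_j|\le1,\qquad \zeta_1=1,\qquad MZ^{1/2}\zeta=g .$$
In particular $\lambda_n(MZM^*)\le1$.

For $1\le m<n$, let $\zeta'$ be the restriction of $\zeta$ to the first $m$ coordinates. Then $\|\zeta'\|\ge1$ and
$$\|MZ^{1/2}\zeta'\|\le1+K\sqrt{nz_{m+1}}\le2K\sqrt{nz_{m+1}} .$$
So $MZ^{1/2}$ has norm at most $3K\sqrt{nz_{m+1}}$ on the span of $\zeta',e_{m+1},\dots,e_n$. This span has dimension $n-m+1$, and therefore $\lambda_m(MZM^*)\le9nK^2z_{m+1}$.

By (12), $z$ is $6n^{3/2}tK$-admissible and $\lambda_n(\Lambda(z))\le4n^2t^2$. Since $\|G\|^2\le nz_1$, we conclude that
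$$s_{\min}(M)\ge\frac{\eta(6n^{3/2}tK)}{2n^{3/2}t}.\tag{13}$$
This argument did not use the normalization $\|\Omega_j\|\le1$.

*b) Part 1 for $N<n$.* Append to $M$ the $p$ rows of $KY$, where $Y$ is an independent standard Gaussian $p\times n$ matrix. The resulting square matrix $\widetilde M$ has covariances $\Omega_j\oplus K^2I_p$, and $s_{\min}(M)\ge s_{\min}(\widetilde M)$. Its columns satisfy (10), as one sees by conditioning on the part of the column that carries the smaller share of $w$. Outside an event of probability $\varepsilon$, the bound $\|M\|\le K$ implies $\|\widetilde M\|\le K(1+n/\sqrt\varepsilon)$.

For any $z$, the eigenvalues of the enlarged matrix $\widetilde\Lambda(z)$ are $K^2\sum_jz_j$, repeated $p$ times, followed by those of $\Lambda(z)$. Let $z$ be $L$-admissible for the enlarged covariances. Then it is $L$-admissible for the original ones, and $K^2z_{(1)}\le L^2z_{(p+1)}$. Hence $\widetilde\eta(L)\ge(K/L)\eta(L)$. Applying (13) to $\widetilde M$, and halving $\varepsilon$, proves part 1.

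*c) Part 2.* Take a $(K/Q)$-admissible $z$ with $\lambda_N(\Lambda(z))<b^2z_{(p+1)}$. Relabel so that $z$ is nonincreasing, and write $\Lambda=\Lambda(z)$ and $Z=\operatorname{diag}(z)$. If $\Lambda$ is singular, then $X$ never has full row rank, and $A=0$ works.

Otherwise, let $f_1,\dots,f_N$ be orthonormal eigenvectors of $\Lambda$, in the order of the eigenvalues. Put $\omega=2\sqrt{n/\varepsilon}$ and
$$J=\sum_{m<N}f_me_{m+p+1}^*,\qquad A=\omega\Lambda^{1/2}JZ^{-1/2},\qquad E=\Lambda^{-1/2}XZ^{1/2}.$$
Admissibility gives $\|A\|\le\omega K/Q\le K$. By A-2, $\mathbb E\|E\|_F^2\le N$, so $\|E\|\le\omega/2$ with probability at least $1-\varepsilon$.

We have $M=\Lambda^{1/2}(\omega J+E)Z^{-1/2}$. Take $y$ from Lemma 12 in Appendix E, and put $u=\Lambda^{-1/2}y$. Then $\|u\|\ge\lambda_N(\Lambda)^{-1/2}$ and $\|M^*u\|\le\omega z_{p+1}^{-1/2}$. Hence $s_{\min}(M)\le\omega b\le Qb$. $\square$

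*d) Proof of Corollary 2.* We claim that, for $K\ge\sqrt n$,
$$\sqrt\mu\,(\sqrt\mu/K)^{\ell-1}\le\eta(K)\le\sqrt n\,(\sqrt n/K)^{\ell-1}.\tag{14}$$

For the lower bound, let $z$ be $K$-admissible. Put $\tau_i=z_{(p+1)}(\mu/K^2)^{i-1}$ and $S_i=\{j:z_j\ge\tau_i\}$. Then $|S_1|>p$ and $\Lambda(z)\succeq\tau_i\Omega_{S_i}$. If $1\le d(S_i)<N$, then $\lambda_{d(S_i)}(\Lambda(z))\ge\mu\tau_i$, and admissibility gives $|S_{i+1}|>d(S_i)+p$. The same inequality is trivial when $d(S_i)=0$. By maximality of $\ell$, we must have $d(S_i)=N$ for some $i\le\ell$. Hence $\lambda_N(\Lambda(z))\ge\mu\tau_\ell$.

For the upper bound, take a chain (2) of length $\ell$, with $S_\ell=[n]$. Put $a=n/K^2$ and $z_j=a^{i-1}$ on $S_i\setminus S_{i-1}$. Then $\lambda_m(\Lambda(z))\le na^{i-1}$ whenever $m>d(S_{i-1})$. Given $m<N$, take the largest $i\le\ell$ with this property. Either $i=\ell$, or $m+p+1\le|S_{i+1}|$. In both cases $z_{(m+p+1)}\ge a^i$, so $z$ is $K$-admissible. Finally, $z_{(p+1)}=1$ and $d(S_{\ell-1})<N$, so $\lambda_N(\Lambda(z))\le na^{\ell-1}$. This proves (14).

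Now apply Theorem 1 to $A/\sigma+X$, and note that $\mathbb E\|X\|_F^2\le n^2$. Part 1 with $K=Cn/(\sigma\sqrt\varepsilon)$ gives the first assertion. Part 2 with $K=1/\sigma$ gives the second when $1/\sigma\ge Q\sqrt n$. In the remaining case $D\sigma\ge1$, and $A=0$ works. $\square$

*e) Proof of (3).* Let $|S|=k$ with $1\le k<n$. By A-3(b),
$$\operatorname{tr}\Omega_S(2I-\Omega_S)\ge k+h\min(k,n-k).$$
Each eigenvalue of $\Omega_S$ contributes at most $1$ to the left side. Those below $h/(4n)$ contribute at most $h/2$ in total. So at least
$$k'=k+\lceil\tfrac h2\min(k,n-k)\rceil$$
eigenvalues are at least $h/(4n)$. For a $K$-admissible $z$, take $S$ to index its $k$ largest entries. This gives $z_{(k')}\ge hz_{(k)}/(4nK^2)$.

Starting from $k=1$, we reach $k=n$ in at most $C\log(2n)/h$ steps. Since $\lambda_n(\Lambda(z))\ge z_{(n)}$, Theorem 1 gives (3). $\square$

## Appendix C. Proof of Lemmas 8 and 10

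*a) Proof of Lemma 8.* Put $\delta=\gamma^3/2048$.

First, the sets of size at most $m$ can be divided into at most $\exp(Cm/\delta^2)$ *groups*, within each of which $\|\Omega_S-\Omega_{S'}\|\le\delta$. To see this, form $R\subset S$ by keeping each element independently with probability $q=\min(1,C\log n/(\delta^2r))$. By (1) with $L=1/(qr)$ and Markov's inequality, some outcome satisfies
$$\|\Omega_S-q^{-1}\Omega_R\|\le\delta/2,\qquad |R|\le2qm .$$
When $q=1$ we simply have $R=S$. Group the sets according to $R$. The number of possible $R$ is at most $(n+1)^{2qm}\le\exp(Cm/\delta^2)$, because $r\ge\log^2n$.

Fix a representative of each group. For $|S|=m$, with representative $\widehat S$, put
$$U=\{j:\operatorname{tr}\Omega_j\Omega_{\widehat S}\ge\delta\},\qquad S^{(1)}=S\cap U,\qquad S^{(2)}=S\setminus U .$$
Then $|U|\le m/\delta$. For $j\in S^{(2)}$ we have $\operatorname{tr}\Omega_j\Omega_S\le2\delta$, and hence
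$$\operatorname{tr}\Omega_{S^{(2)}}^2\le2\delta m.\tag{15}$$
The *class* of $S$ records the group of $S$, the set $S^{(1)}$, and the group of $S^{(2)}$. There are at most $e^{C_hm}$ classes.

Fix a member $V$ of a class. For $S,S'$ in this class,
$$\Omega_{S\cup S'}\preceq\Omega_V+\Omega_{V^{(2)}}+2\delta I .$$
Let $F_1$ be spanned by the eigenvectors of $\Omega_V$ with eigenvalue at least $1-\gamma/4$. Let $F_2$ be spanned by those of $\Omega_{V^{(2)}}$ with eigenvalue at least $\gamma/16$. Put $F=F_1+F_2$.

By (15), $\dim F_2\le\gamma m/4$. We next show that
$$(1-\gamma/4)\dim F_1\le(1-3\gamma/4)m.\tag{16}$$
In case (a), this follows from $\operatorname{tr}\Omega_V\le(1-h)m$. In case (b), separating the eigenvalues on $F_1$ from the others in (4) gives
$$\gamma m\le\gamma m/4+m-(1-\gamma/4)\dim F_1 ,$$
which is (16). Thus $\dim F_1\le(1-\gamma/2)m$ and $\dim F\le(1-\gamma/4)m$.

Let $\Pi=I-\Omega_{S\cup S'}$, so that $0\preceq\Pi\preceq I$. On $F^\perp$, its quadratic form is at least $\gamma/4-\gamma/16-2\delta\ge\gamma/8$. Therefore
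$$\sqrt{\gamma/8}\,\|f-P_Ff\|\le\|\Pi^{1/2}f\|+\|P_Ff\|,$$
which proves the lemma. $\square$

*b) Proof of Lemma 10.* The case $k=n$ is trivial. For a finite sequence $R$ of indices, let $\Omega_R$ be the corresponding sum with multiplicities, and put
$$W_R=(I+r\Omega_R)^{-1},\qquad U(R)=\{j:\operatorname{tr}\Omega_j(I-W_R)\ge1/8\}.$$
Then $|U(R)|\le8\operatorname{tr}(I-W_R)\le8r|R|$.

Given $P$ of rank $k$, start from the empty sequence. As long as some $j\in S(P)$ lies outside $U(R)$, append it to $R$. Since $r\Omega_j\preceq I$ and $W_R\preceq I$, the Woodbury identity gives
$$W_R-W_{(R,j)}\succeq\tfrac r2\,W_R\Omega_jW_R .$$
Moreover, using $(I-W_R)^2\preceq I-W_R$,
$$\|PW_R\Theta_j\|_F\ge\|P\Theta_j\|_F-\|(I-W_R)\Theta_j\|_F\ge\tfrac1{\sqrt2}-\tfrac1{\sqrt8}=\tfrac1{\sqrt8}.$$
So each step lowers $\operatorname{tr}PW_R$ by at least $r/16$. This trace starts at $k$, and the process therefore stops with $|R|\le16k/r$.

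At that point $S(P)\subset U(R)$ and $|U(R)|\le128k$. Hence
$$|\mathcal S_k|\le(n+1)^{16k/r}2^{128k}\le e^{Ck}.\qquad\square$$

## Appendix D. Proof of Proposition 7

Let $n_0=16n/r$. By Friedman's theorem [23], for large $n_0$ there is a $16$-regular graph on $n_0$ vertices whose nontrivial eigenvalues have modulus at most $8$. Replace each vertex by $r/16$ indices. Let the entries $X_{ij}$ be independent centered Gaussians, with variance $1/r$ when the corresponding vertices are adjacent and $0$ otherwise.

The variance profile $V$ is symmetric and doubly stochastic, with second singular value at most $1/2$. Hence
$$\operatorname{tr}\Omega_S\Omega_{S^c}=\mathbf 1_S^*(I-V^2)\mathbf 1_S\ge\tfrac38\min(|S|,|S^c|).$$
By [24], $\mathbb E\|X\|\le C(1+\sqrt{\log n/r})$. By Gaussian concentration, $\|X\|\le b$ with probability at least $1-1/n$, for an absolute constant $b\ge 1$.

Let $\varphi(j)$ be the graph distance from a fixed vertex to the vertex of $j$, and order the indices so that $\varphi$ is nondecreasing. Then $\varphi(1)=0$ and $\varphi(n)\ge\log n_0/\log17$. Define $L$ by $K=6bL^2$, and put
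$$Z=\operatorname{diag}(L^{-\varphi(j)}),\qquad \omega=6bL,\qquad J=\sum_{m<n}e_me_{m+1}^*,\qquad A=\omega ZJZ^{-1}.$$
Then $\|A\|\le\omega L=K$.

The matrix $X$ is block tridiagonal with respect to the levels of $\varphi$, and each block diagonal has norm at most $\|X\|$. So $E=Z^{-1}XZ$ satisfies $\|E\|\le3L\|X\|\le\omega/2$.

We have $A+X=Z(\omega J+E)Z^{-1}$. With $y$ from Lemma 12, the vector $u=Z^{-1}y$ satisfies $\|u\|\ge L^{\varphi(n)}$ and $\|(A+X)^*u\|\le\omega$. Hence
$$s_{\min}(A+X)\le6bL^{1-\varphi(n)}\le(r/n)^{c\log K}$$
when $K$ and $n/r$ exceed an absolute constant. $\square$

## Appendix E. Two linear algebraic results

**Lemma 12.** *Let $f_1,\dots,f_N$ be an orthonormal basis of $\mathbb K^N$, let $J=\sum_{m<N}f_me_{m+p+1}^*$, and let $\|E\|\le\omega/2$. There is a vector $y$ with $f_N^*y=1$ such that $(\omega J+E)^*y$ is supported on the first $p+1$ coordinates and has norm at most $\omega$.*

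*Proof.* Let $P$ project on the last $N-1$ coordinates of $\mathbb K^n$. The map $J^*$ annihilates $f_N$ and sends $f_N^\perp$ isometrically onto the range of $P$. So the equation
$$(\omega J^*+PE^*)y'=-PE^*f_N$$
has a solution $y'\perp f_N$ with $\|y'\|\le1$. For $y=f_N+y'$ we get $(\omega J+E)^*y=(I-P)E^*y$, whose norm is at most $\omega/\sqrt2$. $\square$

**Lemma 13.** *Assume A-3(b). If $w$ has $m\le k_{\max}$ nonzero entries, then*
$$\log\det(I+\Lambda_w)\ge(1+\gamma/2)\sum_j\log(1+|w_j|^2)-C_hm .$$

*Proof.* Let $\psi(a)=a/(1+a)$ and $B=2+4/\gamma$. For $a\in[0,1]$ we have $\psi(Ba)\ge\frac B{B+2}\,a(2-a)$. By (4), for $|S|\le k_{\max}$,
$$\operatorname{tr}\psi(B\Omega_S)\ge\frac B{B+2}(1+\gamma)|S|=(1+\gamma/2)|S| .$$
With $S_s=\{j:|w_j|^2\ge Be^s\}$ we have $e^{-s}\Lambda_w\succeq B\Omega_{S_s}$. Therefore
$$\log\det(I+\Lambda_w)=\int_0^\infty\operatorname{tr}\psi(e^{-s}\Lambda_w)\,ds\ge(1+\gamma/2)\sum_j\log_+\frac{|w_j|^2}B .$$
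Finally, $\log_+(a/B)\ge\log(1+a)-\log(1+B)$ for $a\ge0$. $\square$
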